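\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\usepackage[british]{babel}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{On fixed spinors and their Gaussian extent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gaussian extent of a spinor measures the cost of decomposing it into pure spinors, and governs the running time of classical simulations of fermionic circuits. We settle the question of its multiplicativity in the negative, and show that the failure can be exponential. In dimension $2n$ there are spinors of extent $2^{n+o(n)}$ whose tensor square has extent $2^{3n/2+o(n)}$. They are found among the spinors fixed by a family of commuting Clifford monomials. For the stabiliser extent the same idea gives the largest failure possible: two copies of a state may cost essentially no more than one.
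\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $V$ be a Euclidean vector space of dimension $2n$, with complex spinor module $\Sp_n=\Sp_n^+\oplus\Sp_n^-$. In physical terms $\Sp_n$ is the Fock space of $n$ fermionic modes, and the set $\G_n$ of pure spinors of unit length is the set of fermionic Gaussian states. Circuits built from Gaussian operations, also known as matchgate circuits, can be simulated efficiently on a classical computer when their input lies in $\G_n$. A general input is handled by expanding it in pure spinors, and the running time of the resulting algorithms \cite{DK,ROK} is governed by the first of the following quantities.

\begin{defi}
Let $\psi$ be a unit spinor in $\Sp_n$. Then:
\begin{itemize}
\item[(i)] its Gaussian extent is
$$\xi(\psi)=\inf\Big\{\Big(\sum_a|z_a|\Big)^2:\ \psi=\sum_a z_ag_a,\ z_a\in\mathbb{C},\ g_a\in\G_n\Big\};$$
\item[(ii)] its Gaussian fidelity is $F(\psi)=\max\{|\langle g,\psi\rangle|^2: g\in\G_n\}$.
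\end{itemize}
\end{defi}

A tensor product of pure spinors is pure, so that
\begin{equation}\label{submult}
\xi(\psi\otimes\chi)\le\xi(\psi)\,\xi(\chi).
\end{equation}
The multiplicativity problem asks whether equality always holds, that is whether independent inputs are always best expanded one at a time. Dias and Koenig \cite{DK} proved equality for two positive spinors on four modes and left the general case open. Related results on four modes are due to Cudby and Strelchuk \cite{CS}. Reardon-Smith \cite{RS} then showed that equality holds as soon as one factor is a spinor of definite parity on four modes, the other being arbitrary.

When $\G_n$ is replaced by the finite set of stabiliser states one obtains the stabiliser extent of \cite{BBC}. For the latter, Heimendahl, Montealegre-Mora, Vallentin and Gross \cite{HMVG} proved that \eqref{submult} can be strict. Their proof gives no estimate of the gap. It also uses that a generic vector lies in no proper subspace spanned by stabiliser states, which has no analogue for the continuous family $\G_n$. An attempt to carry it over to pure spinors was made in \cite{CS} but not completed. To our knowledge no example of strict inequality for the Gaussian extent has been given.

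We shall show that the two sides of \eqref{submult} can differ by a factor exponential in $n$. Our construction has a parallel in the work of Bernhardt and Nagy on spin holonomy algebras \cite[Sections 4.2 and 5.1]{BN}. They split the positive spinors in dimension $8$ into eigenspaces of a self-dual $4$-form, and use the squaring construction to place products of these eigenspaces in explicit subspaces of the Clifford algebra. A similar splitting appears here in high dimension, with the $4$-form replaced by a commuting family of monomials.

Section 2 collects the facts on Clifford algebras and pure spinors that are needed. In section 3 we show that the square of a spinor fixed by $r$ independent monomials has extent at most $2^{2n-r}$. We also show that a generic fixed spinor has nearly maximal extent, provided that no pure spinor has a large component in the fixed space.

This proviso is the main difficulty. The family of monomials is described by about $n^2$ bits, while $\G_n$ has dimension about $n^2$, so that a union bound over a fine net in $\G_n$ is too costly. Section 4 removes the obstacle. Let $\gamma_x$, for $x$ in $\FF^{2n}$, denote the Clifford monomials. Every unit spinor $g$ satisfies $\sum_x|\langle g,\gamma_xg\rangle|^2=2^n$, and for pure spinors we prove

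\begin{teo}\label{majorant}
Let $\eps>0$. For all large $n$ there is a finite set $\W_n$ of functions $w:\FF^{2n}\to[0,1]$, with $\log|\W_n|=o(n^2)$, such that:
\begin{itemize}
\item[(i)] $\sum_x w(x)^2\le 2^{(1+\eps)n}$ for all $w$ in $\W_n$;
\item[(ii)] for every $g$ in $\G_n$ there is $w$ in $\W_n$ with $|\langle g,\gamma_xg\rangle|\le w(x)$ for all $x$.
\end{itemize}
\end{teo}

In section 5 this is applied to a random family of monomials, and yields our main result.

\begin{teo}\label{main}
Let $\frac32\le\alpha\le2$. There exist unit spinors $\psi_n$ in $\Sp_n^+$ such that
$$\xi(\psi_n)=2^{n+o(n)}\qquad\text{and}\qquad \xi(\psi_n\otimes\psi_n)=2^{\alpha n+o(n)}.$$
In particular, the Gaussian extent is not multiplicative on $\Sp_n^+\otimes\Sp_n^+$ for any sufficiently large $n$.
\end{teo}

The last section turns to the stabiliser extent $\xi_{st}$. Here the method improves the strict inequality of \cite{HMVG} to one with the optimal exponent.

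\begin{teo}\label{mainst}
There exist unit vectors $\psi_n$ in $(\mathbb{C}^2)^{\otimes n}$ such that
$$2^{n-O(n^{2/3})}\le\xi_{st}(\psi_n)\le\xi_{st}(\psi_n\otimes\psi_n)\le 2^n.$$
\end{teo}

A counting lemma needed for Theorem \ref{mainst} is proved in the appendix.

\section{Preliminaries}
The material in this section is standard. We refer to \cite{LM} for Clifford algebras and pure spinors, and to \cite{BG} for the same objects in the language of Gaussian states. Throughout, $N=2n$ and $V=\mathbb{R}^N$.

\subsection{Clifford algebras}
We take $\Sp_n=\Lambda^*\mathbb{C}^n$ with its usual Hermitian product, $\Sp_n^{+}$ and $\Sp_n^-$ being the even and odd parts. Let $a_j^*$ be exterior multiplication by the $j$-th basis vector and $a_j$ its adjoint, and put
$$\gamma_{2j-1}=a_j+a_j^*,\qquad \gamma_{2j}=i(a_j^*-a_j).$$
For $v$ in $V$ the operator $\gamma(v)=\sum_j v_j\gamma_j$ is self-adjoint and $\gamma(v)^2=|v|^2$.

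A vector $x$ in $\FF^N$ is identified with its support. We write $|x|$ for its weight, $x\cdot y$ for the standard bilinear form and $\one$ for $(1,\dots,1)$. The monomials
$$\gamma_x=i^{|x|(|x|-1)/2}\prod_{j\in x}\gamma_j,$$
with factors in increasing order, are self-adjoint involutions and form a basis of $\End(\Sp_n)$. The product $\gamma_x\gamma_y$ is a multiple of $\gamma_{x+y}$, and
\begin{equation}\label{comm}
\gamma_x\gamma_y=(-1)^{|x||y|+x\cdot y}\gamma_y\gamma_x,\qquad \Tr(\gamma_x\gamma_y)=2^n\delta_{xy}.
\end{equation}
The operator $\nu$ which equals $\pm1$ on $\Sp_n^\pm$ agrees with $\gamma_\one$ up to sign. Since $N$ is even, the sign in \eqref{comm} is a non-trivial character of $x$ whenever $y\neq0$. Hence
\begin{equation}\label{twirl}
\sum_{x}\gamma_xA\gamma_x=2^n\Tr(A)\,1
\end{equation}
for all $A$ in $\End(\Sp_n)$. If $D_x$ is the diagonal matrix with entries $(-1)^{x_j}$, then \eqref{comm} also gives
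\begin{equation}\label{conj}
\gamma_x\gamma(v)\gamma_x=(-1)^{|x|}\gamma(D_xv).
\end{equation}

The wedge product identifies $\Sp_n\otimes\Sp_n$ with $\Sp_{2n}$, the spinor module of $V\oplus V$. The two summands then act by $\gamma(v)\otimes1$ and $\nu\otimes\gamma(v)$ respectively.

\subsection{The space of pure spinors}
An orthonormal basis $u_1,\dots,u_N$ of $V$ gives rise to the commuting self-adjoint involutions
\begin{equation}\label{omega}
\omega_j=i\gamma(u_{2j-1})\gamma(u_{2j}),\qquad 1\le j\le n.
\end{equation}
Their $2^n$ joint eigenspaces are lines, each contained in $\Sp_n^+$ or in $\Sp_n^-$. A unit spinor $g$ belongs to $\G_n$ if and only if it is such a joint eigenvector for some basis. After changing the signs of some basis vectors we have $\omega_jg=g$ for all $j$, and the basis is then said to be adapted to $g$.

Let $J_g$ be the real skew-symmetric matrix with entries $\langle g,i\gamma_j\gamma_kg\rangle$ for $j\ne k$. In an adapted basis it is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Thus $J_g$ is orthogonal and $J_g^2=-1$. By \eqref{conj} the spinor $\gamma_xg$ is pure as well, and
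\begin{equation}\label{Jx}
J_{\gamma_xg}=D_xJ_gD_x.
\end{equation}
Wick's formula states that for orthonormal vectors $v_1,\dots,v_{2k}$
\begin{equation}\label{wick}
\langle g,i^k\gamma(v_1)\cdots\gamma(v_{2k})g\rangle=\Pf\big(v_a^tJ_gv_b\big)_{1\le a,b\le 2k}.
\end{equation}
For an odd number of vectors the corresponding expectation vanishes.

\begin{lema}\label{basic}
Let $\psi,\phi$ be unit spinors in $\Sp_n$. Then:
\begin{itemize}
\item[(i)] $\xi(\phi)\ge|\langle\psi,\phi\rangle|^2/F(\psi)$, and in particular $\xi(\psi)\ge 1/F(\psi)$;
\item[(ii)] if $\psi$ lies in the span of $M$ orthonormal pure spinors then $\xi(\psi)\le M$, and in particular $\xi(\psi)\le2^n$.
\end{itemize}
\end{lema}
\begin{proof}
(i) If $\phi=\sum z_ag_a$ then $|\langle\psi,\phi\rangle|\le F(\psi)^{1/2}\sum|z_a|$.\\
(ii) is the Cauchy--Schwarz inequality.
\end{proof}

\begin{lema}\label{marginal}
If $A$ is a self-adjoint operator on $\Sp_n$ and $G$ belongs to $\G_{2n}$, then
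$$\langle G,(A\otimes1)G\rangle\le\max_{g\in\G_n}\langle g,Ag\rangle.$$
\end{lema}
\begin{proof}
Choose an orthonormal basis $u_1,\dots,u_N$ of $V$ in which the upper left $N\times N$ block of $J_G$ is block diagonal, with blocks $\lambda_j\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $|\lambda_j|\le1$. Put $\sigma=\prod_j\frac12(1+\lambda_j\omega_j)$. By \eqref{wick} we have $\langle G,(A\otimes1)G\rangle=\Tr(A\sigma)$ when $A$ is a monomial in the $\gamma(u_j)$, hence for all $A$. Now $\sigma$ is a convex combination of the projections onto the joint eigenvectors of the $\omega_j$, and these are pure.
\end{proof}

\begin{lema}\label{net}
There is a set of $2^{O(n^3)}$ elements of $\G_n$ such that every element of $\G_n\cap\Sp_n^+$ lies within distance $2^{-n}$ of one of them.
\end{lema}
\begin{proof}
Up to phases, $\G_n\cap\Sp_n^+$ is the orbit of $1\in\Lambda^0\mathbb{C}^n$ under $Spin(N)$. Every element of $SO(N)$ is a product of $M=\binom N2$ rotations in a fixed sequence of coordinate planes $(j_a,k_a)$. Therefore every element of $\G_n\cap\Sp_n^+$ has the form
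$$e^{i\theta_0}\exp(\theta_1\gamma_{j_1}\gamma_{k_1})\cdots\exp(\theta_M\gamma_{j_M}\gamma_{k_M})\,1$$
with all $\theta_a$ in $[0,2\pi]$. This expression is $1$-Lipschitz in each angle, so it suffices to let the angles run through a grid of mesh $2^{-n}/(M+1)$.
\end{proof}

\section{Structure results}

\subsection{The set of fixed spinors}
Consider the space
$$H=\{x\in\FF^N:\ |x|\text{ is even and }x_N=0\},$$
which has dimension $N-2$. The form $x\cdot y$ is alternating on $H$, and it is non-degenerate there because $N-1$ is odd. By a \emph{code} we shall mean a subspace $C$ of $H$ on which this form vanishes. By \eqref{comm} the monomials $\gamma_c$ with $c$ in $C$ commute with each other and with $\nu$. For every code we fix a basis $c_1,\dots,c_r$.

\begin{defi}
Let $C$ be a code of dimension $r$. Its set of fixed spinors is
$$Z_C=\{\psi\in\Sp_n^+:\ \gamma_{c_j}\psi=\psi\ \text{for }1\le j\le r\}.$$
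We also put
$$R(C)=\max_{g\in\G_n}\ \sum_{c\in C}|\langle g,\gamma_cg\rangle|.$$
\end{defi}

The term $c=0$ shows that $R(C)\ge1$. Let $\Pi$ be the orthogonal projection onto $Z_C$.

\begin{lema}\label{proj}
Let $C$ be a code of dimension $r$. Then:
\begin{itemize}
\item[(i)] $\dim Z_C=2^{n-r-1}$;
\item[(ii)] $|\Pi^{\otimes k}G|^2\le2^{-r}R(C)$ for $k=1,2$ and all $G$ in $\G_{kn}$.
\end{itemize}
\end{lema}
\begin{proof}
The operator
$$P=\prod_{j=1}^r\tfrac12(1+\gamma_{c_j})=2^{-r}\sum_{c\in C}\pm\gamma_c$$
is an orthogonal projection, and $\Pi=\frac12(1+\nu)P$.\\
(i) Take the trace of $\Pi$, using \eqref{comm} and the fact that $\one$ is not in $C$.\\
(ii) For $g$ in $\G_n$ we have $|\Pi g|^2\le\langle g,Pg\rangle\le2^{-r}R(C)$. The case $k=2$ follows from $\Pi\otimes\Pi\le P\otimes1$ and Lemma \ref{marginal}.
\end{proof}

\subsection{Squares of fixed spinors}
The operators
$$\beta_j=i(\gamma_j\otimes1)(\nu\otimes\gamma_j),\qquad1\le j\le N,$$
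are the involutions \eqref{omega} attached to an orthonormal basis of $V\oplus V$. Hence $\Sp_n\otimes\Sp_n$ has an orthonormal basis $\{b_x:x\in\FF^N\}$ consisting of pure spinors, with
$$\beta_jb_x=(-1)^{x_j}b_x.$$
The map $A\mapsto(A\otimes1)b_0$ sends the monomials to multiples of the $b_x$. Its inverse is a version of the squaring isomorphism $\Sp_n\otimes\Sp_n\to\End(\Sp_n)$. Thus to expand the square of a spinor in monomials is to expand it in pure spinors of $V\oplus V$. For a fixed spinor few monomials occur.

\begin{pro}\label{square}
Let $C$ be a code of dimension $r$. Then $Z_C\otimes Z_C$ is contained in the span of $2^{2n-r-1}$ of the spinors $b_x$. In particular
$$\xi(\psi\otimes\chi)\le2^{2n-r-1}$$
for all unit spinors $\psi,\chi$ in $Z_C$.
\end{pro}
\begin{proof}
If $|c|$ is even, reordering the factors gives $\prod_{j\in c}\beta_j=\eta_c\,\gamma_c\otimes\gamma_c$ for some sign $\eta_c$. So $\gamma_c\otimes\gamma_c$ acts on $b_x$ by $\eta_c(-1)^{c\cdot x}$. When $c$ is one of $c_1,\dots,c_r,\one$ this operator is the identity on $Z_C\otimes Z_C$. An element of $Z_C\otimes Z_C$ therefore involves only those $b_x$ for which $(-1)^{c\cdot x}=\eta_c$ for these $r+1$ vectors $c$. Since the latter are linearly independent, there are $2^{N-r-1}$ such $x$. The last claim follows from Lemma \ref{basic}, (ii).
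\end{proof}

\begin{rema}
Proposition \ref{square} plays here the part that \cite[Proposition 5.1]{BN} plays in dimension $8$. Its counterpart for qubits and Pauli operators is familiar from Bell sampling \cite{Mo}. Maximally entangled vectors such as $b_0$ are a well-known source of counterexamples to multiplicativity, see \cite{HW,ZCH,BBC,HMVG}.
\end{rema}

\subsection{Generic fixed spinors}
Lower bounds will come from Lemma \ref{basic}, (i). The estimate below is the usual one for the fidelity of a random vector (compare \cite{BBC,CS}), carried out inside $Z_C$.

\begin{pro}\label{generic}
Let $n$ be large enough and let $C$ be any code of dimension $r$. Then $Z_C$ contains a unit spinor $\psi$ with
$$F(\psi)\le n^5R(C)\,2^{-n}\qquad\text{and}\qquad F(\psi\otimes\psi)\le n^9R(C)\,2^{r-2n}.$$
\end{pro}
\begin{proof}
Let $d=2^{n-r-1}$ and let $\psi$ be uniformly distributed on the unit sphere of $Z_C$. By Schur's lemma, the average of the projection onto $\psi^{\otimes s}$ is $\binom{d+s-1}{s}^{-1}$ times the projection onto the $s$-th symmetric power of $Z_C$. Moreover $\binom{d+s-1}{s}\ge(d/s)^s$.

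Fix $k$ in $\{1,2\}$ and $G$ in $\G_{kn}$, and put $t=n^4$. Taking $s=kt$ we find
$$\E\,|\langle G,\psi^{\otimes k}\rangle|^{2t}\le(kt/d)^{kt}\,|\Pi^{\otimes k}G|^{2t}.$$
By Markov's inequality and Lemma \ref{proj}, the bound
\begin{equation}\label{onnet}
|\langle G,\psi^{\otimes k}\rangle|^2\le2\,(kt/d)^k\,2^{-r}R(C)
\end{equation}
fails with probability at most $2^{-n^4}$. The sets given by Lemma \ref{net} in $\G_n$ and $\G_{2n}$ have $2^{O(n^3)}$ elements. Hence for large $n$ some $\psi$ satisfies \eqref{onnet} for all $G$ in both sets.

The right hand side of \eqref{onnet} equals $4n^4R(C)2^{-n}$ for $k=1$ and $32n^8R(C)2^{r-2n}$ for $k=2$. Passing to an arbitrary positive pure spinor increases $|\langle G,\psi^{\otimes k}\rangle|$ by at most $2^{-kn}$, so it multiplies these bounds by at most $4$. Negative pure spinors are orthogonal to $\psi^{\otimes k}$, and the claim follows.
\end{proof}

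Propositions \ref{square} and \ref{generic}, together with Lemma \ref{basic}, give

\begin{teo}\label{reduction}
Let $n$ be large enough. For any code $C$ of dimension $r$ there is a unit spinor $\psi$ in $Z_C$ such that
\begin{equation*}
\frac{2^n}{n^5R(C)}\le\frac1{F(\psi)}\le\xi(\psi)\le2^n
\qquad\text{and}\qquad
\frac{2^{2n-r}}{n^9R(C)}\le\xi(\psi\otimes\psi)\le2^{2n-r-1}.
\end{equation*}
\end{teo}

What is left is to find codes of large dimension with $R(C)=2^{o(n)}$.

\section{Squares of pure spinors}
The numbers $2^{-n}\langle g,\gamma_xg\rangle$ are the coefficients of the orthogonal projection onto $g$, that is of its Hermitian square. We first bound them by a determinant whose logarithm is, up to a small error, a polynomial of bounded degree in $J_g$. We then show that few such polynomials suffice to approximate all the others.

\subsection{A determinant bound}
Fix $0<\rho<1$. For $g$ in $\G_n$ and $x$ in $\FF^N$ let
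\begin{equation}\label{defp}
p_g(x)=\det\big(1-\rho\,(J_gD_x)^2\big)^{1/2}.
\end{equation}
Since $J_gD_x$ is orthogonal, the determinant is positive and
\begin{equation}\label{series}
\log p_g(x)=-\frac12\sum_{k\ge1}\frac{\rho^k}{k}\Tr\big((J_gD_x)^{2k}\big).
\end{equation}

\begin{lema}\label{det}
For any $g$ in $\G_n$ we have:
\begin{itemize}
\item[(i)] $\sum_xp_g(x)=4^n$;
\item[(ii)] $|\langle g,\gamma_xg\rangle|^2\le(1+\rho)^{-n}p_g(x)$ for all $x$.
\end{itemize}
\end{lema}
\begin{proof}
We work in a basis adapted to $g$ and put $\sigma=\prod_j\frac12(1+\rho\,\omega_j)$. This is a positive operator of trace $1$, and $\sigma g=(\frac{1+\rho}2)^ng$. We first recall the usual overlap formula (compare \cite{BG}). For $h$ in $\G_n$ and $T\subseteq\{1,\dots,n\}$ let $(J_h)_T$ be the principal submatrix of $J_h$ with indices $2j-1,2j$ for $j$ in $T$. By \eqref{wick} and the expansion of the Pfaffian of a sum,
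$$2^n\langle h,\sigma h\rangle=\sum_T\rho^{|T|}\Pf\big((J_h)_T\big)=\Pf(J_g+\rho J_h).$$
The left hand side is positive. The square of the right hand side is $\det(1-\rho J_gJ_h)$, because $J_g^{-1}=-J_g$ and $\det J_g=1$. Taking $h=\gamma_xg$ and using \eqref{Jx} we obtain
$$p_g(x)=2^n\langle\gamma_xg,\sigma\gamma_xg\rangle.$$
Now (i) follows from \eqref{twirl}. As for (ii), the operator $\sigma$ dominates $(\frac{1+\rho}2)^n$ times the projection onto $g$.
\end{proof}

\subsection{Uniform approximation of traces}
The next proof adapts to multilinear functions the Gaussian shift argument used for the dual Sudakov inequality \cite[Section 3.3]{LT}. We need the following fact \cite[Theorem II.13]{DS}. If $X$ is an $N\times N$ matrix with independent centred normal entries of variance $1/N$, then its operator norm $\|X\|$ exceeds $3$ with probability at most $e^{-N/2}$.

\begin{pro}\label{traces}
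Let $L\ge1$ be an integer, let $N$ be large enough in terms of $L$, and let $\mathcal{O}$ be any subset of $O(N)$. There is a subset $\mathcal{O}'$ of $\mathcal{O}$ such that:
\begin{itemize}
\item[(i)] $|\mathcal{O}'|\le4\exp\big(LN^{2-\frac1{2L}}\big)$;
\item[(ii)] for every $J$ in $\mathcal{O}$ there is $J'$ in $\mathcal{O}'$ with
$$\big|\Tr\big((JD_x)^l\big)-\Tr\big((J'D_x)^l\big)\big|\le2L\,4^LN^{3/4}$$
for all $x$ in $\FF^N$ and all $1\le l\le L$.
\end{itemize}
\end{pro}
\begin{proof}
Put $s=N^{\frac1{4L}}$ and $\delta=L\,4^LN^{3/4}$. For $J$ in $O(N)$ let $\Omega_J$ be the set of $L$-tuples $(A_1,\dots,A_L)$ of real $N\times N$ matrices such that
$$\big|\Tr(A_1D_x\cdots A_lD_x)-\Tr\big((JD_x)^l\big)\big|\le\delta$$
for all $x$ and all $1\le l\le L$. Let $X_1,\dots,X_L$ be independent copies of the random matrix $X$ above. Denote by $\mu_J$ the law of $(J+sX_1,\dots,J+sX_L)$ and by $\mu_0$ that of $(sX_1,\dots,sX_L)$.

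We claim that $\mu_J(\Omega_J)\ge\frac12$. Let $A_j=J+sX_j$. Replacing one factor at a time gives
\begin{equation}\label{tele}
\Tr(A_1D_x\cdots A_lD_x)-\Tr\big((JD_x)^l\big)=s\sum_{j=1}^l\Tr(X_jB_{j,l,x}),
\end{equation}
where
$$B_{j,l,x}=D_x(JD_x)^{l-j}A_1D_x\cdots A_{j-1}D_x.$$
The matrix $B=B_{j,l,x}$ is independent of $X_j$. Conditionally on $B$, the variable $\Tr(X_jB)$ is centred normal with variance $\Tr(B^tB)/N\le\|B\|^2$. Hence
$$|\Tr(X_jB)|\le2\sqrt N\,\|B\|$$
except with probability $2e^{-2N}$. This bound holds for all $j,l,x$, and $\|X_j\|\le3$ holds for all $j$, outside an event of probability at most
$$2L^2\,2^Ne^{-2N}+Le^{-N/2},$$
which is less than $\frac12$ for large $N$. Outside that event $\|A_j\|\le4s$, so that $\|B_{j,l,x}\|\le(4s)^{L-1}$. Then \eqref{tele} is bounded in absolute value by $2Ls(4s)^{L-1}\sqrt N\le\delta$, which proves the claim.

The measure $\mu_J$ is a translate of the Gaussian measure $\mu_0$. The coordinates have variance $s^2/N$ and the translation vector has squared length $LN$, whence
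$$\int\Big(\frac{d\mu_J}{d\mu_0}\Big)^2d\mu_0=\exp(LN^2/s^2).$$
The Cauchy--Schwarz inequality and the claim now give
$$\mu_0(\Omega_J)\ge\tfrac14\exp(-LN^2/s^2).$$
Consequently a family of pairwise disjoint sets $\Omega_J$ has at most $4\exp(LN^2/s^2)$ members. Let $\mathcal{O}'\subseteq\mathcal{O}$ index a maximal such family, so that (i) holds. By maximality, every $\Omega_J$ with $J$ in $\mathcal{O}$ meets some $\Omega_{J'}$ with $J'$ in $\mathcal{O}'$, and (ii) follows from the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{majorant}]
Choose $0<\rho<1$ with $2/(1+\rho)\le2^{\eps/2}$, and then an integer $K\ge1$ with $2\rho^K/(1-\rho)\le\eps/4$. We apply Proposition \ref{traces} with $L=2K$ to the set $\{J_g:g\in\G_n\}$. This gives a subset $\G'$ of $\G_n$ with $\log|\G'|=o(n^2)$.

Given $g$ in $\G_n$, let $h$ in $\G'$ be such that $J_h$ approximates $J_g$ as in (ii) of that Proposition. We use this approximation for the terms $k\le K$ of \eqref{series}, and bound each of the remaining traces by $N$. For large $n$ this yields
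$$|\log p_g(x)-\log p_h(x)|\le2KL\,4^LN^{3/4}+\frac{2n\rho^K}{1-\rho}\le\frac{\eps n}2\log2$$
for all $x$. By Lemma \ref{det}, (ii) it follows that
$$|\langle g,\gamma_xg\rangle|^2\le(1+\rho)^{-n}\,2^{\eps n/2}p_h(x)\le2^{(\eps-1)n}p_h(x).$$
The left hand side is also at most $1$. We therefore let $\W_n$ consist of the functions
$$w_h(x)=\min\{1,\,2^{(\eps-1)n}p_h(x)\}^{1/2},\qquad h\in\G'.$$
Property (ii) has just been proved, and (i) follows from Lemma \ref{det}, (i).
\end{proof}

\section{Failure of multiplicativity}

\subsection{Random codes}
Let $0\le r\le n/2$, with $n\ge2$, and let $C$ be uniformly distributed among the codes of dimension $r$. As in the list-decoding argument of Zyablov and Pinsker \cite{ZP}, we shall control $C$ through its linearly independent tuples.

\begin{lema}\label{tuples}
If $x_1,\dots,x_m$ in $\FF^N$ are linearly independent, the probability that all of them belong to $C$ is at most $2^{m(r-2n+2)+m^2/2}$.
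\end{lema}
\begin{proof}
The probability vanishes unless $m\le r$ and the $x_j$ span a code. There are $\prod_{j=0}^{m-1}(2^{N-2-j}-2^j)$ independent $m$-tuples which span a code, and by Witt's theorem the symplectic group of $H$ permutes them transitively. Each code of dimension $r$ contains $\prod_{j=0}^{m-1}(2^r-2^j)$ of them. So the probability equals
$$\prod_{j=0}^{m-1}\frac{2^r-2^j}{2^{N-2-j}-2^j}\le\prod_{j=0}^{m-1}2^{r-N+2+j},$$
where we have used $r\le N-2-j$.
\end{proof}

\begin{pro}\label{goodcode}
Let $\eps>0$. Then $R(C)\le2^{3\eps n}$ with probability tending to $1$ as $n\to\infty$, uniformly in $r\le n/2$.
\end{pro}
\begin{proof}
Let $\W_n$ be as in Theorem \ref{majorant} and put $m=\lfloor\eps n\rfloor$. For $w$ in $\W_n$ define
$$Y_w=\sum w(x_1)\cdots w(x_m),$$
the sum being over all linearly independent $m$-tuples in $C$.

Choose the entries of such a tuple one after another. At each step the excluded vectors form a subspace with at most $2^m$ elements, and $w\le1$. Hence $Y_w\ge(\sum_{c\in C}w(c)-2^m)^m$ whenever the bracket is positive, and in all cases
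\begin{equation}\label{sumw}
\sum_{c\in C}w(c)\le2^m+Y_w^{1/m}.
\end{equation}

By the Cauchy--Schwarz inequality, $\sum_xw(x)\le2^n\cdot2^{(1+\eps)n/2}$. Lemma \ref{tuples} and $r\le n/2$ then give
$$\E\,Y_w\le2^{m(r-2n+2)+m^2/2}\,2^{m(3+\eps)n/2}\le2^{m(2+\eps n)}.$$
By Markov's inequality, the probability that $Y_w^{1/m}>2^{2+2\eps n}$ for some $w$ in $\W_n$ is at most $|\W_n|\,2^{-\eps nm}$. This tends to $0$, since $\log|\W_n|=o(n^2)$. Outside this event, \eqref{sumw} and Theorem \ref{majorant}, (ii) show that
$$R(C)\le2^{\eps n}+2^{2+2\eps n}\le2^{3\eps n}$$
for large $n$.
\end{proof}

\subsection{Computation of the extents}

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=\lfloor(2-\alpha)n\rfloor$, so that $0\le r\le n/2$. Let $C_n$ be a code of dimension $r$ for which $R(C_n)$ is least. Proposition \ref{goodcode} applies with every $\eps>0$, so $R(C_n)=2^{o(n)}$. The spinors $\psi_n$ in $Z_{C_n}$ given by Theorem \ref{reduction} then have the required extents.
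\end{proof}

The gap persists for many copies, and it cannot be removed by replacing $\psi_n$ with an approximation.

\begin{coro}
The spinors $\psi_n$ constructed for $\alpha=\frac32$ have the following properties:
\begin{itemize}
\item[(i)] $\psi_n\otimes\psi_n$ is a linear combination of at most $2^{3n/2}$ orthonormal pure spinors;
\item[(ii)] $\lim_{k\to\infty}\xi(\psi_n^{\otimes k})^{1/k}\le\xi(\psi_n)^{3/4+o(1)}$;
\item[(iii)] every unit spinor $\phi$ with $|\langle\psi_n,\phi\rangle|\ge\frac12$ has $\xi(\phi)\ge2^{n-o(n)}$.
\end{itemize}
\end{coro}
\begin{proof}
(i) is Proposition \ref{square}, since $r+1\ge n/2$.\\
(ii) By \eqref{submult} the limit exists and is at most $\xi(\psi_n\otimes\psi_n)^{1/2}$.\\
(iii) follows from Lemma \ref{basic}, (i), as $F(\psi_n)\le2^{-n+o(n)}$.
\end{proof}

\begin{rema}
The construction is probabilistic, and we have not determined the least $n$ for which multiplicativity fails. Nor do we know whether exponents $\alpha<\frac32$ occur. The quantity $R(C)$ ignores the signs of the coefficients of a pure spinor, and our estimate for it requires $r\le n/2$.
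\end{rema}

\section{The case of stabiliser states}
Let $\{e_x:x\in\FF^n\}$ be the standard basis of $(\mathbb{C}^2)^{\otimes n}$. By \cite{DD} the stabiliser states are, up to a phase, the vectors
\begin{equation}\label{stab}
s=2^{-k/2}\sum_{x\in A}i^{\ell(x)}(-1)^{q(x)}e_x.
\end{equation}
Here $A$ is an affine subspace of $\FF^n$ of some dimension $k$, and $\ell,q:A\to\FF=\{0,1\}$ are polynomials of degree at most $1$ and $2$ respectively. There are $2^{O(n^2)}$ such vectors. Using them in place of $\G_n$ defines the stabiliser extent $\xi_{st}$ and the stabiliser fidelity $F_{st}$, and Lemma \ref{basic} remains true with the same proof. The following well-known inequality limits the possible failure of multiplicativity.

\begin{lema}\label{mono}
For unit vectors $\psi,\chi$ we have $\xi_{st}(\psi)\le\xi_{st}(\psi\otimes\chi)$.
\end{lema}
\begin{proof}
Let $\psi\otimes\chi=\sum_az_as_a$ be an expansion in stabiliser states. Write $s_a=\sum_ys_{a,y}\otimes e_y$ and $\chi=\sum_y\chi_ye_y$. By \eqref{stab} each $s_{a,y}$ is a multiple of a stabiliser state. From $\chi_y\psi=\sum_az_as_{a,y}$ we get
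$$|\chi_y|\,\xi_{st}(\psi)^{1/2}\le\sum_a|z_a|\,|s_{a,y}|.$$
Taking the $\ell^2$-norm in $y$ gives $\xi_{st}(\psi)^{1/2}\le\sum_a|z_a|$.
\end{proof}

\subsection{Squares of cubic states}
For a polynomial $f:\FF^n\to\FF$ of degree at most $3$ we put
$$\psi_f=2^{-n/2}\sum_x(-1)^{f(x)}e_x.$$
These vectors belong to the class of Clifford magic states studied in \cite{BBC}. They take over the role of the fixed spinors, because $\psi_f$ is fixed by the $2^n$ commuting operators $e_x\mapsto(-1)^{f(x)+f(x+h)}e_{x+h}$, where $h$ is in $\FF^n$. Its square has one term for each of them.

\begin{pro}\label{cubicsq}
We have $\xi_{st}(\psi_f\otimes\psi_f)\le2^n$.
\end{pro}
\begin{proof}
For fixed $h$ the polynomial $f(x)+f(x+h)$ has degree at most $2$. Hence
$$s_h=2^{-n/2}\sum_x(-1)^{f(x)+f(x+h)}e_x\otimes e_{x+h}$$
is a stabiliser state, and $\psi_f\otimes\psi_f=2^{-n/2}\sum_hs_h$.
\end{proof}

\subsection{The stabiliser extent}
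We estimate $F_{st}(\psi_f)$ for random $f$ by its moments, following the approach of \cite{BHL} to the bias of random polynomials. What is needed here is essentially square-root cancellation, and this is supplied by the exponent $kt/2$ below.

\begin{lema}\label{count}
Let $t\ge2$ be even and let $x_1,\dots,x_t$ be independent and uniformly distributed in $\FF^k$. The probability that $\sum_jf(x_j)=0$ for every polynomial $f$ of degree at most $3$ does not exceed
$$(k+1)\,2^{3t^{3/2}-kt/2}.$$
\end{lema}

The proof is deferred to Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{mainst}]
Let $f$ be uniformly distributed among the polynomials of degree at most $3$, and let $s$ be as in \eqref{stab}. Then $\langle s,\psi_f\rangle$ equals $2^{(k-n)/2}$ times the average over $A$ of $u(x)(-1)^{f(x)}$, where $u$ has modulus $1$ and does not depend on $f$.

The restriction of $f$ to $A\cong\FF^k$ is uniformly distributed among the polynomials of degree at most $3$ on $A$. So for $x_1,\dots,x_t$ in $A$, the expectation of $(-1)^{\sum_jf(x_j)}$ is $1$ if these points satisfy the condition in Lemma \ref{count}, and $0$ otherwise. Expanding the $t$-th power, for even $t$, gives
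$$\E\,|\langle s,\psi_f\rangle|^t\le2^{(k-n)t/2}\,(k+1)\,2^{3t^{3/2}-kt/2}\le(n+1)\,2^{3t^{3/2}-nt/2}.$$
We take $t=2\lceil n^{4/3}\rceil$ and sum over the $2^{O(n^2)}$ vectors $s$ to obtain
$$\E\,F_{st}(\psi_f)^{t/2}\le2^{O(n^2)-nt/2}.$$
Hence some $f$ has $F_{st}(\psi_f)\le2^{-n+O(n^{2/3})}$, and then $\xi_{st}(\psi_f)\ge2^{n-O(n^{2/3})}$. The other two inequalities are Lemma \ref{mono} and Proposition \ref{cubicsq}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{count}}\label{app}
For $y$ in $\FF^i$ let $v(y)$ be the vector of values at $y$ of all square-free monomials of degree at most $2$. For a non-empty subset $T$ of $\FF^i$ let $\rk(T)$ be the dimension of the span of $v(T)$. Equivalently, it is the dimension of the space of functions on $T$ given by polynomials of degree at most $2$.

\medskip
\noindent{\bf Step I}: if $\rk(T)\le t/2$ then $|T|\le2^{2\sqrt t}$.

Sharper forms of this are known \cite{KS,BHL}, but a short proof is available. Order the square-free monomials by degree and then lexicographically. Call a monomial standard if its restriction to $T$ is not a linear combination of the restrictions of smaller ones. The standard monomials form a basis of the functions on $T$. So there are $|T|$ of them, and $\rk(T)$ of these have degree at most $2$. Multiplying a relation by a further variable shows that square-free multiples of non-standard monomials are non-standard.

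Every standard monomial is therefore a clique in the graph whose vertices are the standard variables and whose edges are the standard monomials of degree $2$. If this graph has $a$ vertices and $e$ edges, then $1+a+e=\rk(T)\le t/2$. List the vertices by increasing degree. If a vertex has $b$ later neighbours, each of them has degree at least $b$, so that $b^2\le2e\le t$. Counting the non-empty cliques by their first vertex gives
$$|T|\le1+a\,2^{\sqrt t}\le\tfrac t2\,2^{\sqrt t}\le2^{2\sqrt t}.$$

\medskip
\noindent{\bf Step II}: small rank is unlikely.

For $0\le i\le k$ let $x_j^{(i)}$ consist of the first $i$ coordinates of $x_j$, and let $r_i=\rk\{x_1^{(i)},\dots,x_t^{(i)}\}$. If $r_i\le t/2$, there is a set $B$ of exactly $t/2$ indices such that the vectors $v(x_j^{(i)})$ with $j$ in $B$ span all the others. Fix $B$ and the corresponding points. By Step I there are at most $2^{2\sqrt t}$ points $y$ for which $v(y)$ lies in this span, and each of the remaining $t/2$ points must be one of them. There are at most $2^t$ choices of $B$, whence
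\begin{equation}\label{lowrank}
\mathbb{P}(r_i\le t/2)\le2^t\big(2^{2\sqrt t-i}\big)^{t/2}=2^{t+t^{3/2}-it/2}.
\end{equation}

\medskip
\noindent{\bf Step III}: large rank constrains the later coordinates.

Suppose that the condition of the Lemma holds. Apply it to the product of the $(l+1)$-th variable with a polynomial of degree at most $2$ in the first $l$ variables. It follows that the vector in $\FF^t$ formed by the $(l+1)$-th coordinates of $x_1,\dots,x_t$ is orthogonal to a subspace of dimension $r_l$, which is determined by the first $l$ coordinates. Conditionally on those coordinates, this has probability $2^{-r_l}$.

Since $r_0=1\le t/2$, there is a largest $i\le k$ with $r_i\le t/2$. For $i<l<k$ we then have $r_l>t/2$, and there are at least $k-i-1$ such $l$. Revealing the coordinates in order and using \eqref{lowrank}, we find that the condition holds with a given value of $i$ with probability at most
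$$2^{t+t^{3/2}-it/2}\cdot2^{-(k-i-1)t/2}=2^{t^{3/2}+3t/2-kt/2}\le2^{3t^{3/2}-kt/2}.$$
Summing over the $k+1$ values of $i$ proves the Lemma.\qed

\end{document}
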